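\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\de}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\calA}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{All-loop invariants of lens spaces via the BV-BFV formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo, Mnev and Wernli computed the two-loop weight of split Chern-Simons theory on a lens space by gluing two solid tori. Their regularization was \emph{ad hoc}, and their answer depends on the polarization. We regularize the glued propagator so that every Feynman weight converges, and we sum the diagrams to all loop orders. Once the ghost zero modes are integrated out, the result is independent of the polarization, and it is given by a closed formula for every split quadratic Lie algebra. The polarization-dependent terms do occur in the state, but they are removed by a BV canonical transformation.
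\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is about the perturbative Chern-Simons invariants that one obtains by cutting and gluing. The quantum BV-BFV formalism \cite{CMR} assigns a state to a manifold with boundary and a polarization of its boundary fields, and it recovers closed manifolds by pairing such states. The closed theory involves no polarization, so the outcome should not involve one either.

Cattaneo, Mnev and Wernli \cite{CMW} tested this on lens spaces at two loops. They worked in the horizontal (axial) gauge on the solid torus, with the polarization given by a splitting $\g=V\oplus W$ of a quadratic Lie algebra into maximal isotropic subspaces. The propagator is then a distribution, and they defined its products by the rules $\delta^2=0$ and $\delta\cdot\eta_{S^1}=0$. For Manin triples they found a Dedekind sum and a framing term. For other splittings they found additional irrational terms, which they interpreted as a defect on the gluing torus and left as an open problem. We resolve this problem and extend the computation to all loop orders.

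\subsection{Main results}
Let $L=L_{p,q}^\varphi$ be glued from two solid tori by $\varphi=\left(\begin{smallmatrix}m&p\\ n&q\end{smallmatrix}\right)\in SL_2(\Z)$, with $p\neq0$. Replacing $\varphi$ by $-\varphi$ if necessary, we assume $p>0$. We write $\hbar$ for the loop-counting parameter, which is $-i\hbar$ in \cite{CMW}. With $f_{abc}$ the structure constants of $\g$, put
\[
\Theta(\g)=f_{abc}f^{abc},\qquad J(x)={\det}^{1/2}\,\frac{\sinh(\ad_x/2)}{\ad_x/2}\quad(x\in\g).
\]

The glued state $\Psi$ is a function of two residual fields $\sfc\in\g[1]$ and $\sfc^+\in\g[-2]$. Its constant term is not preserved by canonical transformations. To obtain a number, the \emph{partition function} $Z$, one integrates over $\sfc$ at $\sfc^+=0$, with the usual insertion that absorbs the ghost zero modes. This is the prescription of Bott and Cattaneo \cite{BC}; see Section \ref{sec:state}.

In Section \ref{sec:reg} we smooth the jumps of the glued propagator of \cite{CMW} at a scale $\ep$. This gives propagators $\eta^\ep$ that extend to the compactified configuration space.

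\begin{thm}\label{thm:main}
Let $\g=V\oplus W$ be any splitting into maximal isotropic subspaces.
\begin{enumerate}
\item Every Feynman weight of $\eta^\ep$ has a limit as $\ep\to0$. The limit state $\Psi$ satisfies the Quantum Master Equation to all orders.
\item For all small $\ep$, and hence in the limit, the partition function is
\begin{equation}\label{eq:main}
Z=\exp\Big(\hbar\,\Theta(\g)\,\frac{q+m}{48p}\Big)\cdot\Big(J\big(\tfrac{\hbar}{p}\,\de\big)J\Big)(0).
\end{equation}
In particular it does not depend on the splitting.
\item To every order, $\Psi$ is related to $Z\exp\big(\frac1{2\hbar}\langle\sfc^+,[\sfc,\sfc]\rangle\big)$ by a canonical transformation.
\end{enumerate}
\end{thm}

Formula \eqref{eq:main} is insensitive to the details of the smoothing (Theorem \ref{thm:adapted}). The second result identifies the constant term of the state at two loops. For dual bases $\xi_i$ of $V$ and $\xi^i$ of $W$ put, as in \cite{CMW},
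\[
e(\g)=\langle\xi^k,[\xi_i,\xi_j]\rangle\langle\xi_k,[\xi^i,\xi^j]\rangle,\qquad
e'(\g)=\langle\xi_k,[\xi_i,\xi_j]\rangle\langle\xi^k,[\xi^i,\xi^j]\rangle,
\]
so that $\Theta(\g)=6e(\g)+2e'(\g)$. Let $B(x)=x-\lfloor x\rfloor-\frac12$ and $f(x)=B(x)\cos2\pi x-\frac1\pi\sin(2\pi x)\log|2\sin\pi x|$, both set to zero on $\Z$. Let
\[
s(q,p)=\sum_{k=0}^{p-1}B\big(\tfrac kp\big)B\big(\tfrac{qk}p\big),\qquad
\sigma(q,p)=\sum_{k=0}^{p-1}B\big(\tfrac kp\big)\Big(f\big(\tfrac{qk}p\big)+f\big(\tfrac{mk}p\big)\Big),\qquad
H_{1/p}=\sum_{j\ge1}\frac1{j(jp+1)}.
\]

\begin{thm}\label{thm:two}
One has $\log\Psi|_{\sfc=\sfc^+=0}=\hbar w_2+O(\hbar^2)$, where
\begin{equation}\label{eq:two}
w_2=e(\g)\Big(\frac12s(q,p)+\frac{q+m}{12p}\Big)+\frac{e'(\g)}2\Big(s(q,p)-\sigma(q,p)+\frac{q+m}{2\pi^2}H_{1/p}\Big).
\end{equation}
\end{thm}

The first summand is the Manin triple weight of \cite{CMW}, now obtained as a limit of convergent integrals. The second consists of the same three quantities as their extra term, but we find different coefficients for the last two. By Theorem \ref{thm:main}, integrating out $\sfc$ turns $w_2$ into $\Theta(\g)(q+m)/48p$.

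\subsection{Plan of the paper}
Section \ref{sec:CS} sets up the Feynman rules and their dependence on the propagator. Section \ref{sec:gluing} describes the glued propagator and its regularization. Theorem \ref{thm:two} is proved in Section \ref{sec:two}. In Section \ref{sec:hopf} we construct a gauge, adapted to the Hopf action, in which all diagrams can be summed. Theorem \ref{thm:main} follows in Section \ref{sec:final}. The last two sections discuss related work and what remains open.

\section{Perturbative quantization with regular propagators}\label{sec:CS}
The methods of this section are those of \cite{AS,Kon,BC,CM,Iac}. We give proofs because our propagators are neither smooth nor $\g$-invariant, and they have tadpoles.

\subsection{Regular propagators}
Let $M$ be an oriented rational homology $3$-sphere and $C_N(M)$ its compactified configuration space. The boundary $\de C_2(M)$ is the sphere bundle of $TM$. Subscripts on forms denote pullbacks, and wedge signs are omitted. Forms may be complex-valued.

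A form is \emph{flat} if it and its distributional differential are bounded. Flat forms can be multiplied and pulled back by Lipschitz maps, in particular restricted to faces. They obey Stokes' theorem and compute de Rham cohomology \cite{Whi}.

\begin{defn}
A \emph{regular propagator} is a flat $2$-form $\eta$ on $C_2(M)$ such that
\[
d\eta=v'_2-v_1,\qquad \eta|_{\de C_2(M)}=\omega+\tau .
\]
Here $v,v'$ are $3$-forms of integral $1$ on $M$, the form $\tau$ is pulled back from $M$, and the \emph{angular form} $\omega$ is odd under the antipodal map. A \emph{family} over an interval $I$ is defined in the same way on $I\times C_2(M)$, with $v,v'$ closed on $I\times M$.
\end{defn}

The angular form is closed and has fiber integral $1$. Put $\bar\eta_{12}=-\eta_{21}$, $r=\xi_i\otimes\xi^i$ and $r^{op}=\xi^i\otimes\xi_i$. Then $\mathsf C=r+r^{op}$ is the Casimir tensor. The propagator, the tadpole and the residual field of the split theory are
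\[
P_{ij}=\eta_{ij}\,r+\bar\eta_{ij}\,r^{op}\quad(i\ne j),\qquad P_{ii}=\tau_i\,(r-r^{op}),\qquad
\sfa=\sfc+v\,\sfc^+_V+v'\sfc^+_W .
\]
With the BV Laplacian $\Delta=\frac{\de}{\de\sfc^+_a}\frac{\de}{\de\sfc^a}$ one has
\begin{equation}\label{eq:P}
dP_{ij}=\Delta(\sfa_i\otimes\sfa_j),\qquad P_{12}|_{\de C_2(M)}=\omega\,\mathsf C+P_{11}.
\end{equation}

\subsection{The state and the partition function}\label{sec:state}
Let $\mathcal V(y)=\frac16f_{abc}y^ay^by^c$ for $y\in\g[1]$. The state is
\begin{equation}\label{eq:state}
\Psi=\sum_{N\ge0}\frac{\hbar^{-N}}{N!}\int_{C_N(M)}\big\langle\mathcal V(y_1)\cdots\mathcal V(y_N)\big\rangle .
\end{equation}
The bracket is the sum over partial Wick pairings. A pair $y_i\otimes y_j$ is replaced by $\hbar P_{ij}$ and an unpaired $y_i$ by $\sfa_i$. We use the product orientation.

Now fix $x_0\in M$, insert $\prod_ay^a(x_0)$ in \eqref{eq:state}, and integrate over $\sfc$ at $\sfc^+=0$. The insertion is a delta function, which replaces the field by its difference with the value at $x_0$. Accordingly, we define the partition function $Z$ by \eqref{eq:state} with $\sfa$ replaced by $0$ and $P_{ij}$ by the closed form
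\[
\widehat P_{ij}=P_{ij}-P_{i0}-P_{0j}\qquad(\text{also for }i=j).
\]
The integral is taken over the fiber of $C_{N+1}(M)\to M$ at $x_0$. The terms of $Z$ in which no edge ends at $x_0$ add up to the constant term of $\Psi$.

\subsection{Dependence on choices}
\begin{lem}[Kontsevich \cite{Kon}]\label{lem:kon}
Let $\Gamma$ be a graph without self-loops on at least two vertices, other than the single edge. Suppose that $\Gamma$ is disconnected or has a vertex of valence at most $2$. Then the fiber integral of $\prod_{ij\in\Gamma}\omega_{ij}$, over configurations in $T_xM$ modulo translation and scaling, vanishes.
\end{lem}
\begin{proof}
In the disconnected case the integrand is annihilated by contraction with a translation of one component. For a univalent vertex, use instead the field that slides it along its edge. For a bivalent vertex $j$ with neighbours $k,l$, possibly equal, the involution $x_j\mapsto x_k+x_l-x_j$ preserves the integrand and reverses the orientation.
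\end{proof}

\begin{prop}\label{prop:stokes}
Along a family of regular propagators,
\[
(d-\hbar\Delta)\Psi=\calA\,\Psi,\qquad dZ=\calA\,Z,\qquad \calA=\int_M\mathfrak a(\omega).
\]
The $4$-form $\mathfrak a(\omega)$ on $I\times M$ is a sum over connected trivalent graphs of the fiber integrals of Lemma \ref{lem:kon}. Its coefficients depend only on $\hbar$ and on the quadratic Lie algebra $\g$.
\end{prop}
\begin{proof}
By \eqref{eq:P}, $d-\hbar\Delta$ annihilates the integrand of $\Psi$. The integrand of $Z$ is closed. So only faces contribute.

Suppose a set $S$ of vertices collapses away from $x_0$. By \eqref{eq:P} it acts as a single vertex. The interaction at this vertex is the fiber integral of the sum over graphs on $S$ with edges $\omega\,\mathsf C$ and free legs $y$. The remaining part of each $P_{ij}$ or $\widehat P_{ij}$, for $i,j\in S$, is the tadpole of the new vertex. The single edge gives $\mathsf C^{ab}\de_a\mathcal V\,\de_b\mathcal V$, which vanishes by the Jacobi identity. By Lemma \ref{lem:kon}, the only other graphs that contribute are connected and have no legs. They give the factor $\calA$ in both formulae.

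For $Z$ there are also faces where $S$ collapses to $x_0$. There, for $i\ne j$ in $S$ and $k\notin S$,
\[
\widehat P_{ij}=(\omega_{ij}-\omega_{i0}-\omega_{0j})\,\mathsf C,\qquad \widehat P_{ii}=0,\qquad \widehat P_{ik}=-\omega_{i0}\,\mathsf C .
\]
Suppose $l$ edges leave $S$. The edges that meet $S$ give a form of degree $3|S|+l$, pulled back from the product of $I$ with the space of infinitesimal configurations of $S\cup\{0\}$. That product has dimension $3|S|$, so $l=0$. Now expand the product of the $\widehat P_{ij}$. In each term either the vertex $0$ is isolated or some vertex of $S$ has lost an edge. Lemma \ref{lem:kon} applies in both cases.
\end{proof}

Write $\Psi/Z=(1+ds\,R_s)\,\Psi_s/Z_s$, where $s\in I$. The proposition says that $\Delta\Psi_s=0$, and that $\Psi_s/Z_s$ moves by the \emph{canonical transformation} generated by the operators $\pm[\hbar\Delta,R_s]$.

\begin{lem}\label{lem:homotopy}
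Any two regular propagators $\eta^0,\eta^1$ are joined by a family with angular form $\omega^0+d(s\zeta)$, where $\zeta$ is an antipodally odd $1$-form. If $\omega^0=\omega^1$, one can take $\zeta=0$. If both propagators are invariant under a torus, one can take $\zeta$ invariant.
\end{lem}
\begin{proof}
Choose $\nu,\nu'$ with $d\nu=v^1-v^0$ and $d\nu'=v'^1-v'^0$. Since $H^2(C_2(M))=0$, we have $\eta^1-\eta^0=\nu_2'-\nu_1+d\tilde\zeta$. The even part of $\tilde\zeta|_{\de C_2}$ has a differential pulled back from $M$. As $H^2(M)=H^1(\de C_2(M))=0$, this even part is a pullback plus an exact form. We remove the exact form by subtracting from $\tilde\zeta$ the differential of a function. The family is
\[
\eta^0+s(\nu_2'-\nu_1)+d(s\tilde\zeta),
\]
and $\zeta$ is the odd part of $\tilde\zeta|_{\de C_2}$. If $\omega^0=\omega^1$, then $\zeta$ is exact and can be removed in the same way. In the invariant case, average all choices.
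\end{proof}

\begin{cor}\label{cor:general}
On any rational homology sphere, the partition function of a regular propagator does not depend on the splitting of $\g$.
\end{cor}
\begin{proof}
The propagators $\eta$ and $\frac12(\eta+\bar\eta)$ have the same angular form, hence the same $Z$. For the second one, $P$ is a multiple of $\mathsf C$.
\end{proof}

\section{Gluing of lens spaces}\label{sec:gluing}
\subsection{Coordinates}
Write the points of $S^3$ as
\[
\Big(\sqrt{\tfrac{1-\rho}2}\,e^{2\pi i\phi},\sqrt{\tfrac{1+\rho}2}\,e^{2\pi i\phi'}\Big),\qquad -1\le\rho\le1,
\]
and orient it by $-d\rho\,d\phi\,d\phi'$. The torus $T^2$ translates $(\phi,\phi')$, and $L$ is the quotient by the subgroup $\Z_p$ generated by $(1/p,q/p)$. The solid tori are $M_1=\{\rho\ge0\}$ and $M_2=\{\rho\le0\}$; we use the same names for their preimages. Put
\begin{align*}
h&=\max(\rho,0),& z&=\sqrt{1-h}\;e^{2\pi i\phi},& t&=p\phi',&\theta&=\phi-m\phi',\\
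h'&=\max(-\rho,0),& z'&=\sqrt{1-h'}\;e^{2\pi i\phi'},& t'&=p\phi,&\theta'&=\phi'-q\phi .
\end{align*}
Then $M_1=S^1\times D$ has circle coordinate $t$ and polar coordinates $(|z|,\theta)$, and likewise for $M_2$. We have $t'=mt+p\theta$ and $-\theta'=nt+q\theta$. This is the gluing by $\varphi$, with the angle on $M_2$ reversed so that the orientations agree.

The forms $\alpha=d\phi-h\,d\theta$ and $\alpha'=d\phi'-h'd\theta'$ are flat on $L$. Their differentials $\mu,\mu'$ are the unit area forms of the two disks, extended by zero. The residual fields of \cite{CMW} are represented by $v=\mu\,dt$ and $v'=\mu'dt'$.

\subsection{The glued propagator}
On pairs of points put $a=\phi_1-\phi_2$ and $a'=\phi'_2-\phi'_1$, both taken in $[-\frac12,\frac12]$. Put $u=\rho_1-\rho_2$ and
\[
A=\frac1{2\pi}\arg\big[(z_1-z_2)(1-z_1\bar z_2)\bar z_1\big],\qquad U=A+B(a),\qquad\vartheta=h_1d\theta_1 .
\]
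Define $A',U',\vartheta'$ by adding primes and exchanging the two points. The function $A$ is odd in $a$, lies in $[0,\frac12]$ for $a>0$, and vanishes when $|z_1|=1$. When we differentiate it, we regard it modulo $1$. We use $U$ only where $|z_2|=1$. There it is the harmonic extension of $B$:
\begin{equation}\label{eq:U}
U=-\frac1\pi\sum_{j\ge1}\frac{|z_1|^j}{j}\sin2\pi ja,\qquad dA=dU-da .
\end{equation}
For $|z_1|=|z_2|=1$ we read this as $dA=-\delta(a)\,da$.

The horizontal propagator on $M_1$ is $\eta_D\,\delta^{(1)}(t_1-t_2)+\mu_1B(t_2-t_1)$, with disk propagator $\eta_D=dA+\vartheta$.\footnote{We fix signs by the equations $d\eta_D=\delta-\mu_1$ and $d\eta_{S^1}=\delta-dt_1+dt_2$ of \cite{CMW}, and by the Dirichlet condition in the first argument. The explicit formulae printed there differ by signs and a conjugation.} On $M_2$ one takes minus the transpose of the analogous form. The glued state is the sum over graphs with the \emph{glued propagator} $\eta$ \cite{CMR,CMW}, which is built as follows. On $M_1\times M_1$ and $M_2\times M_2$ take the two given propagators, on $M_1\times M_2$ their convolution over the gluing torus, and on $M_2\times M_1$ zero. Then add the term that comes from reducing the residual fields $dt$ and $dt'$.

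\begin{lem}\label{lem:glued}
The glued propagator is $\eta=\sum_{\gamma\in\Z_p}(\gamma\times1)^*\tilde\eta$, where
\begin{align}
\tilde\eta&=(dA+\vartheta)(dA'+\vartheta')-U'd\vartheta+U\,d\vartheta'-\alpha_1\alpha_2'\label{eq:glued1}\\
&=dA\,dA'-d(U'\vartheta)+d(U\vartheta')+\tilde\Lambda,\qquad
\tilde\Lambda=h_1d\phi_1d\phi_1'+h_2'd\phi_2d\phi_2'-d\phi_1d\phi_2'.\label{eq:glued2}
\end{align}
These formulae are read on each block $M_i\times M_j$ separately.
\end{lem}
\begin{proof}
On the diagonal blocks use $\sum_{k=0}^{p-1}B(x+k/p)=B(px)$. In the convolution each factor has a delta term and an area term. The two delta terms give $(dA+\vartheta)(dA'+\vartheta')$. The $d\phi_2$-component of $\eta_D$ at $|z_2|=1$ is the Poisson kernel, so the two mixed terms give $\mu_1U'=-U'd\vartheta$ and $-\mu_2'U=U\,d\vartheta'$. The product of the area terms has no component along the torus.

Convolution with the propagator extends $dt'$ over $M_1$ as $m\,dt+p|z|^2d\theta=p\alpha$. In the same way it extends $dt$ over $M_2$ as $p\alpha'$. The reduction contracts these two forms with weight $1/p$ and gives $-p\,\alpha_1\alpha_2'$. The signs are fixed by $d\eta=\delta+v_2'-v_1$. Formula \eqref{eq:glued2} follows from \eqref{eq:U}.
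\end{proof}

\subsection{Regularization}\label{sec:reg}
We smear the delta forms over a width that shrinks near the diagonal. Let
\[
S(x)=\tfrac12\operatorname{sgn}(x)\max(1-|x|,0).
\]
Modulo $1$ this function is Lipschitz, and $dS$ is a smeared $-\delta$. Fix also a subanalytic function $G(u,x)$ that is odd in $x$, and locally Lipschitz with values in $[0,\frac12]$ on the punctured closed upper half-plane. We require that
\begin{itemize}
\item $G=\frac1{2\pi}\arg(-u+ix)$ near the origin and along $x=0^+$;
\item $G=1_{u>0}\,S(x)$ outside the square $(-1,1)^2$.
\end{itemize}
Let $\chi$ increase linearly from $0$ to $1$ on $[3\ep,4\ep]$ and be constant on either side. Put $\chi_1=\chi(\rho_1)$, $\chi_2=\chi(-\rho_2)$ and
\begin{align*}
A_+&=(1-\chi_1)\,G(u/\ep,a/\ep)+\chi_1A,& A_+'&=(1-\chi_2)\,S(a'/\ell)+\chi_2A',\\
A_-&=(1-\chi_1)\,S(a/\ell')+\chi_1A,& A_-'&=(1-\chi_2)\,G(u/\ep,a'/\ep)+\chi_2A',
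\end{align*}
where the widths are
\[
\ell=\min\{\ep,(1-\chi_1)|(u,a)|+\chi_1|z_1-z_2|\},\qquad
\ell'=\min\{\ep,(1-\chi_2)|(u,a')|+\chi_2|z'_1-z'_2|\}.
\]
We use $\beta_+=dA_+dA'_+$ for $\rho_1\ge\ep$ and $\beta_-=dA_-dA_-'$ for $\rho_1\le-\ep$.

It remains to interpolate in the slab $|\rho_1|\le\ep$. There the two forms agree for $u\ge\ep$, and both vanish for $u\le-\ep$. For $|u|\le\ep$ we have $\chi_1=\chi_2=0$. Hence $\beta_+-\beta_-$ is the pullback under $(u,a,a')/\ep$ of a fixed closed form on the blow-up of $\R^3$ at $0$. This form is bounded, supported in the unit cube, and odd in $a$ and in $a'$. Near $0$ it comes from an antipodally odd form on $S^2$, of integral zero.

The coexact primitive of the form on $S^2$ is continuous and has the same symmetries. Cut it off radially and subtract its differential. What remains is a bounded closed form with compact support in a shell, where $H^2_c=0$, so it has a continuous compactly supported primitive. After averaging over the two reflections we get $\beta_+-\beta_-=d\zeta_0$. The form $\zeta_0$ is continuous on the blow-up, supported in $[-2,2]^3$, odd in $a$ and $a'$, and antipodally odd near $0$. In the slab we use $\beta_-+d(\psi\zeta_0)$, where $\psi(\rho_1/\ep)$ is piecewise linear, $0$ near $-1$ and $1$ near $1$.

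Call the resulting closed form $\beta^\ep$. With $U_-=A_-+B(a)$ and $U_+'=A'_++B(a')$, define
\begin{equation}\label{eq:reg}
\tilde\eta^\ep=\beta^\ep-d(U_+'\vartheta)+d(U_-\vartheta')+\tilde\Lambda,\qquad
\eta^\ep=\sum_{\gamma\in\Z_p}(\gamma\times1)^*\tilde\eta^\ep .
\end{equation}
This differs from $\eta$ only within distance $O(\ep)$ of the supports of the delta forms and of $\{\rho_1\rho_2=0\}$.

\begin{defn}
A regular propagator on $L$ is \emph{$(m,q)$-adapted} if it is $T^2$-invariant and its angular form is annihilated by contraction with $Y=\de_{\phi'}+m\de_\phi$ over $M_1$, and with $Y'=\de_\phi+q\de_{\phi'}$ over $M_2$.
\end{defn}

Up to the factor $p$, these are the fields $\de_t$ and $\de_{t'}$ that define the horizontal gauge.

\begin{lem}\label{lem:regular}
For small $\ep$, the form $\eta^\ep$ is an $(m,q)$-adapted regular propagator. This remains true if $m,q$ in the definition of $\theta,\theta'$ are replaced by arbitrary real numbers, the group $\Z_p$ being fixed.
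\end{lem}
\begin{proof}
Away from the core circles, the functions above are locally Lipschitz on $C_2(S^3)$ where they are used, with two exceptions. The function $A_+$ is singular along the closure of $\{u=a=0,\ a'\ne0\}$, but $A_+'$ vanishes near that set. The same holds for $A_-'$ and $A_-$.

Near $z_1=0$ we have $A_\pm=A$, and we rewrite \eqref{eq:reg} in the form \eqref{eq:glued1}. There $dA+\vartheta$ is $\frac1{2\pi}d\arg(z_1-z_2)$ plus a flat form, so the core causes no singularity. The core $z_2'=0$ is treated in the same way. Thus $\tilde\eta^\ep$ is flat, and $d\eta^\ep=p\,d\tilde\Lambda=v_2'-v_1$.

On $\de C_2$ the antipodal map adds $\frac12$ to $A_+$ and $A_-'$, and it changes the sign of $A_+',A_-,U_+',U_-$. So the first three terms of $\tilde\eta^\ep$ restrict to an odd form $\omega$. The form $\tilde\Lambda$ and the terms with $\gamma\ne1$ restrict to pullbacks from $L$. Finally, $\beta^\ep$, $U'_+$ and $U_-$ depend only on $(\rho_1,\rho_2,a,a')$, while $d\theta(Y)=d\theta'(Y')=0$.
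\end{proof}

\subsection{Removing the cutoff}
Call a family of forms \emph{tame} if, almost everywhere, it is a finite sum of monomials $g(F)\,dF_1\cdots dF_k$. Here $F=(F_1,\dots,F_l)$ is a bounded globally subanalytic function of $\ep$ and of the point, and $g$ is continuous on $\R^l$. This is a variant of the piecewise semialgebraic forms of \cite{KS}. By construction $\eta^\ep$, its tadpole and their products are tame.

\begin{lem}\label{lem:tame}
The integral of a tame family of top degree converges absolutely and has a limit as $\ep\to0$. Moreover, the integral of a monomial over a set on which $|g(F)|\le\delta$, or on which $|F_i|\le\delta$ for some $i\le k$, is $O(\delta)$ uniformly in $\ep$.
\end{lem}
\begin{proof}
The number of isolated points in a fiber of $(F_1,\dots,F_k)$ is bounded uniformly in $\ep$ \cite{DM}. The area formula then gives the estimate, as well as a uniform bound on $\int|dF_1\cdots dF_k|$. By approximation we may now assume that $g$ is a polynomial. A convergent parameter integral of a globally subanalytic function is a polynomial in such functions and their logarithms \cite{CLR,ClM}. It is therefore definable in the o-minimal structure $\R_{an,\exp}$, and so monotone for small $\ep$. Being bounded, it converges.
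\end{proof}

Together with Proposition \ref{prop:stokes}, this proves Theorem \ref{thm:main}(1).

\section{The effective action at two loops}\label{sec:two}
Two connected vacuum graphs have two vertices. The dumbbell contributes nothing. Indeed, $\sum_{k=1}^{p-1}B(k/p)=0$ gives $\tau=-p(1-|\rho|)\,d\phi\,d\phi'$. So the dumbbell involves only the $d\rho_1d\rho_2$-component of $\tilde\eta^\ep$, which is odd in $a$. The theta graph gives
\begin{equation}\label{eq:theta}
w_2=-\frac{e(\g)}2\,I_{op}-\frac{e'(\g)}6\,I_{al},\qquad
I_{op}=\lim_{\ep\to0}\int(\eta^\ep)^2\bar\eta^\ep,\qquad I_{al}=\lim_{\ep\to0}\int(\eta^\ep)^3 .
\end{equation}

\subsection{Both vertices in the same solid torus}
This is where the products of distributions occur. The next lemma shows that the rules of \cite{CMW} give their correct values.

\begin{lem}\label{lem:same}
The region $\{\rho_1,\rho_2\ge-4\ep\}$ contributes $-m/6p$ to $I_{op}$ and $0$ to $I_{al}$. The region $\{\rho_1,\rho_2\le4\ep\}$ contributes $-q/6p$ and $0$. Their intersection contributes nothing.
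\end{lem}
\begin{proof}
Consider the first region. We let $\ep\to0$ and then $\delta\to0$. Write $\equiv$ for equality up to terms containing a function that is $O(\delta)$, or the differential of such a function. These terms can be dropped by Lemma \ref{lem:tame}. In particular $h_1'\equiv h_2'\equiv0$.

Suppose $|a'|\le\delta$. For $\gamma\neq1$ the translates of $A'_\pm$ tend to $0$ uniformly, and the translates of $B(a')$ add up to $(p-1)a'$. Also $d\phi_2'\equiv d\phi_1'$. Therefore
\[
\eta^\ep\equiv\big[\beta^\ep-d(U_+'\vartheta)\big]-p(1-h_1)\,d\phi_1d\phi_1',
\]
and there is a similar expression for $\bar\eta^\ep$, in which we replace $d\phi'_2$ by $d\phi'_1$ outside $\beta^\ep$ and $dU_+'$. A product of three brackets is annihilated by $\iota_Y$, so it vanishes. A product with at most one bracket contains $d\phi_1'$ twice. For two brackets, consider the reflection $\phi_2'\mapsto2\phi_1'-\phi_2'$. It changes the sign of each bracket, fixes the third factor and reverses the orientation, so the integral is zero.

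Thus a neighbourhood of $\{a'\in\frac1p\Z\}$ contributes nothing. Outside it, $\eta^\ep\equiv\mu_1B(pa')-p\,\alpha_1d\phi_2'$. The cube of this form is zero. Since $\mu\alpha=m\,\mu\,d\phi'$, we also get
\[
(\eta^\ep)^2\bar\eta^\ep\equiv-\frac{2m}p\,B(t_2-t_1)^2\,v_1v_2 ,
\]
whose integral is $-m/6p$. The same argument applies to the second region and to the intersection.
\end{proof}

\subsection{Vertices in different solid tori}
On the rest of $L\times L$ we have $\eta^\ep=\eta$. On $M_2\times M_1$ we have $\eta=-p\,d\phi_1d\phi_2'$, so $\eta^2=0$. It remains to integrate over $M_1\times M_2$.

Write $h=h_1$ and $h'=h_2'$. Let $\beta,\mathcal U,\mathcal U'$ be the sums over $\Z_p$ of the translates of $dA\,dA',U,U'$. Note that $\Z_p$ translates $(a,a')$ by multiples of $(1/p,-q/p)$. Then
\[
\eta=\beta+N+\Lambda,\qquad N=-d(h\,\mathcal U')\,d\theta_1+d(h'\mathcal U)\,d\theta_2',\qquad\Lambda=p\tilde\Lambda,\qquad\bar\eta=p\,d\phi_2d\phi_1' .
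\]
Put $\nu=d\phi_1d\phi_1'd\phi_2d\phi_2'$. The integral of $F\,dh\,dh'\nu$ is $-p^{-2}$ times the mean of $F$ over $(h,h',a,a')$. Moreover
\begin{gather*}
da\,da'\Lambda=p(1-h-h')\,\nu,\qquad da\,d\theta_1\Lambda=pm(1-h')\,\nu,\\
da\,da'\bar\eta=-p\,\nu,\qquad da\,d\theta_1\bar\eta=da'd\theta_2'\bar\eta=0 .
\end{gather*}

Most terms vanish. The term $\beta N^2$ reduces to the integral of $\beta\,d(h\,\mathcal U')\,d(h'\mathcal U)$ over $(h,h',a,a')$. This is zero by Stokes' theorem, because one of $h\,\mathcal U'$ and $h'\mathcal U$ vanishes on each face. The terms $\beta\Lambda^2$, $N^2\Lambda$, $\beta\Lambda\bar\eta$ and $N^2\bar\eta$ have mean zero in $a$. After averaging in $a$, the only part of $\beta\,d(h\,\mathcal U')$ that contains $dh\,dh'$ is
\begin{equation}\label{eq:mixed}
\mathcal U'\,\de_{h'}\mathcal U'\;dh\,dh'da .
\end{equation}
With the analogous statement for $\beta\,d(h'\mathcal U)$, this gives $\int\beta N\bar\eta=0$. Apart from $\beta^2\bar\eta$, $3\beta^2\Lambda$ and $6\beta N\Lambda$, all remaining terms vanish for degree reasons.

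Let $A_x$ be the translate of $A$ by $x$ in the variable $a$. By \eqref{eq:U}, the coefficient of $dh\,da$ in $dA_x\,dA$ has mean
\[
-\frac1\pi\sum_{j\ge1}(1-h)^{j-1}\sin2\pi jx
\]
over $a$. Its integral in $h$ is $B(x)$, and its integral against $1-h$ is $-\frac1\pi\sum_j\frac{\sin2\pi jx}{j+1}=f(x)$. Both functions are odd. Using $1-h-h'=(1-h)+(1-h')-1$ and $mq\equiv1\bmod p$, we obtain
\[
\int\beta^2\bar\eta=-s(q,p),\qquad\int\beta^2\Lambda=\sigma(q,p)-s(q,p).
\]
The mean of $\mathcal U'^2$ over $a'$ is $Q(h')=\frac1{2\pi^2}\sum_{j\ge1}(1-h')^{jp}/j^2$. By \eqref{eq:mixed}, the first half of $N$ contributes
\[
\frac{3m}p\int_0^1(1-h')\,Q'(h')\,dh'=-\frac{3m}{2\pi^2}H_{1/p}
\]
to $\int6\beta N\Lambda$. By symmetry the second half gives the same with $q$ in place of $m$. Adding Lemma \ref{lem:same},
\[
I_{op}=-s(q,p)-\frac{q+m}{6p},\qquad I_{al}=3\Big(\sigma(q,p)-s(q,p)-\frac{q+m}{2\pi^2}H_{1/p}\Big).
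\]
With \eqref{eq:theta}, this proves Theorem \ref{thm:two}.\qed

\section{The Hopf gauge}\label{sec:hopf}
Let $X=\de_\phi+\de_{\phi'}$ and $\kappa=\frac{1-\rho}2d\phi+\frac{1+\rho}2d\phi'$, so that $\kappa(X)=1$ and $\int_{S^3}\kappa\,d\kappa=1$. Let $\Pi$ be the projection onto the $U(2)$-invariant forms, which are spanned by $1,\kappa,d\kappa,\kappa\,d\kappa$. We let a kernel $k$ act on $j$-forms by $\beta\mapsto(-1)^{j+1}\int_2k_{12}\beta_2$.

\begin{prop}\label{prop:hopf}
There is a smooth $U(2)$-invariant $2$-form $k$ on $C_2(S^3)$, with $k_{21}=-k_{12}$ and $\iota_Xk=0$, whose operator $K$ satisfies
\[
dK+Kd=1-\Pi,\qquad K^2=K\Pi=\Pi K=0 .
\]
For $l\ge1$ one has, as distributions in $g\in U(2)$,
\begin{equation}\label{eq:trace}
-\Str\big(g^*(\kappa K)^l\big)=\sum_{\lambda\in\Z\setminus0}\frac{\tr g^\lambda}{(2\pi i\lambda)^l}.
\end{equation}
\end{prop}

The difficulty is to have $\iota_Xk=0$, $K^2=0$ and smoothness on $C_2(S^3)$ at once. The usual substitution $K\mapsto KdK$ achieves the second condition but does not preserve the first.

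\subsection{The chain homotopy}
Complete $\mathsf H=X/2\pi i$ to an $\mathfrak{sl}_2$-triple $\mathsf H,\mathsf E,\mathsf F=\mathsf E^*$ of $SU(2)$-invariant complex vector fields. Let $\varepsilon^0=2\pi i\kappa,\varepsilon^+,\varepsilon^-$ be the dual coframe. By the Peter-Weyl theorem, forms decompose into the spaces $\mathcal R_N^*\otimes\mathcal R_N\otimes\bigwedge(\varepsilon^0,\varepsilon^\pm)$, where $\mathcal R_N$ is irreducible of highest weight $N$. Decompose these further into \emph{blocks} $(N,\lambda)$, on which $\mathcal L_X=2\pi i\lambda$. On a block,
\[
d=\lambda\varepsilon^0+\varepsilon^+\mathsf E+\varepsilon^-\mathsf F-\varepsilon^+\varepsilon^-\iota_{\mathsf H}.
\]
The block $(0,0)$ is the image of $\Pi$, and we set $K=0$ there. The other blocks are acyclic.

On the sum of the blocks $(N,\pm\lambda)$, a complement of the exact forms determines a contracting homotopy of square zero, with that complement as its image. If the complement is stable under $\iota_X$, the homotopy anticommutes with $\iota_X$. If it is Lagrangian for the Poincar\'e pairing, the kernel of the homotopy is antisymmetric. We use two complements with both properties.

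For $\lambda\ne0$, the horizontal forms give $K_0=\lambda^{-1}\iota_{\mathsf H}$.

For $|\lambda|\le N-2$, choose weight vectors $b_j\in\mathcal R_N$ with
\[
\mathsf Eb_{j-1}=c_jb_{j+1},\qquad\mathsf Fb_{j+1}=c_jb_{j-1},\qquad c_j=\tfrac12\sqrt{(N+1)^2-j^2}.
\]
The horizontal part of the block is $\mathcal R_N^*$ tensored with the span of
\[
w_0=b_\lambda,\qquad w_\pm=\varepsilon^-b_{\lambda-2}\pm\varepsilon^+b_{\lambda+2},\qquad w_*=\varepsilon^+\varepsilon^-b_\lambda .
\]
With $c=c_{\lambda-1}+c_{\lambda+1}$ one finds
\[
dw_0=\lambda\varepsilon^0w_0+\tfrac c2w_++\tfrac\lambda{2c}w_-,\qquad dw_-=\lambda\varepsilon^0w_-+c\,w_* .
\]
Hence $w_0,w_-,\varepsilon^0w_0,\varepsilon^0w_-$ span an $\iota_X$-stable complement of the exact forms. It is Lagrangian. Indeed, the only possible pairing is that of $w_-$ with the vector $\varepsilon^0w_-$ of the block $(N,-\lambda)$. It is proportional to $(b_{\lambda-2},b_{2-\lambda})-(b_{\lambda+2},b_{-\lambda-2})$, and this vanishes because the invariant bilinear form satisfies $(b_{j+2},b_{-j-2})=-(b_j,b_{-j})$. The corresponding homotopy $K_1$ is zero on the complement, and
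\begin{equation}\label{eq:K1}
w_+\mapsto\tfrac2cw_0,\qquad w_*\mapsto\tfrac1cw_-,\qquad
\varepsilon^0w_+\mapsto-\tfrac2c\varepsilon^0w_0-\tfrac2{c^2}w_-,\qquad\varepsilon^0w_*\mapsto-\tfrac1c\varepsilon^0w_- .
\end{equation}

Let $\mathcal C=N(N+2)$. Choose a smooth function $\chi$ that equals $1$ near $0$ and vanishes on $[\frac14,\infty]$, and set
\[
K=\big(1-\chi(\lambda^2/\mathcal C)\big)K_0+\chi(\lambda^2/\mathcal C)\,K_1 .
\]
Each term is defined wherever its coefficient is nonzero. The operator $K$ is a homotopy, anticommutes with $\iota_X$ and has antisymmetric kernel. Since $K_1$ anticommutes with $\iota_X$, it anticommutes with $K_0$. Therefore $K^2=0$.

The image of $\kappa K$ lies in $\varepsilon^0$ times the horizontal forms. On that space $\kappa K$ is $(1-\chi)/2\pi i\lambda$ plus a nilpotent map. The horizontal part of a block has Euler characteristic $0$ if $|\lambda|\le N-2$, $\mathcal R_N^*$ if $|\lambda|=N>0$, and $-\mathcal R_N^*$ if $|\lambda|=N+2$. In the last two cases $\chi=0$. For fixed $\lambda\ne0$, the difference of these two representations of $U(2)$ has character $\tr g^\lambda$. This proves \eqref{eq:trace}.

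\subsection{The kernel}
It remains to show that the kernel of $K$ is smooth on $C_2(S^3)$. Following \cite{KV}, call a classical pseudodifferential operator \emph{odd} if the term $\sigma_j$ of degree $j$ in its symbol has parity $(-1)^j$ in $\xi$. Odd operators form an algebra that contains the differential operators. In dimension three, the kernel of an odd operator of order $-3$ has coefficients that are smooth on $C_2$. The reason is that the logarithmic terms in its expansion at the diagonal are multiples of $\int_{|\xi|=1}(\xi\cdot(x_1-x_2))^j\sigma_{-3-j}$, and these vanish.

We use the functional calculus of \cite{Str}, \cite[Ch.~XII]{Tay}. If $F(\mathcal C,\mathsf H)$ is a classical symbol in $(\sqrt{\mathcal C},\mathsf H)$, then it defines a classical pseudodifferential operator. Its full symbol is $\sum_\alpha(\de^\alpha F)\,Q_\alpha(x,\xi)$, where the derivatives are evaluated at the principal symbols of $\mathcal C$ and $\mathsf H$, and the $Q_\alpha$ do not depend on $F$. Taking for $F$ the polynomials shows that the $Q_\alpha$ are polynomial in $\xi$. So the operator is odd if the term of degree $j$ in $F$ has parity $(-1)^j$ in $\mathsf H$.

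By \eqref{eq:K1}, each matrix entry of $K$ is a sum of powers of $\mathsf E$ or $\mathsf F$ multiplied by such functions. Up to constants, these functions are $(1-\chi)/\lambda$, and $\chi$ divided by an even number of factors $c$ or $c_{\lambda\pm1}=\frac12(\mathcal C-\lambda^2\mp2\lambda)^{1/2}$. Hence $K$ is odd of order $-1$. Let $\xi_h$ be the horizontal part of $\xi$. By \eqref{eq:K1} the principal symbol is $-i\,\iota_{\mathbf n(\xi)}$, with
\[
\mathbf n=(1-\chi)\,\nabla_\xi\log|\xi(X)|+\chi\,\nabla_\xi\log|\xi_h| .
\]
Here $\chi$ depends only on $|\xi(X)|/|\xi_h|$, so $\mathbf n$ is curl-free. Its Fourier transform is therefore a radial vector field, odd and homogeneous of degree $-2$. This says that the leading term of the kernel is the pullback of a smooth odd form $\omega_0$ on $S^2$.

Identify $S^3$ with $SU(2)$. Pull $\omega_0$ back by the direction of $\log(x_2^{-1}x_1)$ and cut it off away from the diagonal. The resulting form is smooth on $C_2(S^3)$ and closed near the boundary. It is the kernel of an odd operator $K'$ that has the same principal symbol as $K$, and $[d,K']=1$ modulo smoothing operators. Hence
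\[
K-K'=\big[d,\,K'(K-K')\big]
\]
modulo smoothing operators. The operator $K'(K-K')$ is odd of order $-3$, so its kernel is a smooth $1$-form on $C_2(S^3)$. The differential of this form is smooth too. This proves Proposition \ref{prop:hopf}.\qed

\subsection{Summing the diagrams}
The equation $dK+Kd=1-\Pi$ gives $dk=(\kappa_2-\kappa_1)(d\kappa_1+d\kappa_2)$. Therefore
\[
\eta^H=k^L-p\,\kappa_1\kappa_2,\qquad k^L=\sum_{\gamma\in\Z_p}(\gamma\times1)^*k,
\]
is a regular propagator on $L$, with $v=v'=p\,\kappa\,d\kappa$. It is antisymmetric, so $P=\eta^H\mathsf C$ and there are no tadpoles. It is $(1,1)$-adapted.

For power series on $\g$ put $(F,G)_s=(F(s\de)G)(0)$. This pairing is symmetric, and $(J,J)_s$ is even in $s$.

\begin{prop}\label{prop:sum}
For the propagator $\eta^H$ and any $x_0$,
\[
Z=e^{\hbar\Theta(\g)/24p}\,(J,J)_{\hbar/p},\qquad\Psi=Z\exp\big(\tfrac1{2\hbar}\langle\sfc^+,[\sfc,\sfc]\rangle\big).
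\]
\end{prop}
\begin{proof}
\emph{Reduction to vacuum graphs.} We have
\begin{equation}\label{eq:side}
\int_2k^L_{12}k^L_{23}=0,\qquad\int_2k^L_{12}k^L_{21}=0,\qquad\int_2k^L_{12}\beta_2=0\quad(\beta\in\operatorname{im}\Pi).
\end{equation}
The first and third identities are $K^2=0$ and $K\Pi=0$. In the second, the terms with $\gamma\neq1$ vanish because $K^2=0$. The remaining term is a $U(2)$-invariant $1$-form annihilated by $\iota_X$, so it is zero. It follows that \eqref{eq:side} also holds for $\eta^H$, with $\beta\in\{1,v\}$.

A connected graph with legs has a $\sfc$-leg, because its weight has ghost number zero. Integration over the vertex that carries this leg gives zero, unless the graph is a single vertex. Likewise, a term of $Z$ with an edge ending at $x_0$ has a vertex of valence at most $2$, so it vanishes. Thus $Z$ is the sum of the vacuum graphs, and $\Psi$ has the stated form.

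\emph{Reduction to wheels.} The term $-p\,\kappa_1\kappa_2$ of the propagator is reproduced by the shift $y_i\mapsto y_i+p\,\kappa_ix$, where $x\in\g$ is a formal Gaussian variable of covariance $s\,\mathsf C$ and $s=-\hbar/p$. So
\[
Z=\big(e^{\frac s2\nabla^2}e^{F}\big)(0),
\]
where $F(x)$ is the sum over connected graphs with edges $k^L$ and legs $p\,\kappa x$. Since $\kappa^2=0$, a vertex carries at most one leg. Such a graph is therefore a wheel, or it has a vertex $1$ without legs.

In the second case write its integrand as $\kappa_1\,\iota_X(\text{integrand})$, which is possible because it has top degree. Since $\iota_Xk^L=0$, this is a sum of terms in which one leg $\kappa_j$ is replaced by $1$. The integral over the vertex $j$ then vanishes by \eqref{eq:side}. So only wheels contribute to $F$.

\emph{The wheels.} Since $\tr\ad_x^l=0$ for odd $l$, let $l$ be even. For $g\in U(2)$ put
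\[
W_l(g)=\int_{(S^3)^l}\kappa_1\,k(gx_1,x_2)\,\kappa_2\,k_{23}\cdots\kappa_l\,k_{l1}.
\]
By Wick's rule, the wheel with $l$ legs contributes
\[
-\frac{p^l}{2l}\,\tr(\ad_x^l)\cdot\frac1p\sum_{\gamma\in\Z_p}W_l(\gamma).
\]
As a distribution in $g$, the function $W_l$ is the left side of \eqref{eq:trace}. It is continuous where $g$ acts without fixed points. For $l\ge4$ it is continuous everywhere, since $(\kappa K)^l$ then has a continuous kernel. The right side of \eqref{eq:trace} converges uniformly, so \eqref{eq:trace} holds pointwise in these cases.

The remaining case is $l=2$ and $g=1$. We let $g=\exp(\delta X)$ with $\delta\to0$. Use coordinates in which $X$ is constant, and put $y=x_1-x_2$. The component of $k$ with $j$ differentials $dy$ is $O(|y|^{-j})$. The form $\kappa_1\kappa_2$ has at most one $dy$, and its component with none is $O(|y|)$. So the integrand is $O(|y|^{-2}+|y+\delta X|^{-2})$. This is uniformly integrable, and \eqref{eq:trace} holds at $g=1$ as well.

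Averaging $\tr\gamma^\lambda$ over $\Z_p$ gives $2$ if $p$ divides $\lambda$, and $0$ otherwise. Hence
\[
F(x)=-\sum_{l\text{ even}}\frac{\tr\ad_x^l}{l}\sum_{j\ne0}\frac1{(2\pi ij)^l}
=\tr\log\prod_{j\ge1}\Big(1+\frac{\ad_x^2}{4\pi^2j^2}\Big)=2\log J(x).
\]

\emph{The Gaussian integral.} By the Leibniz rule,
\[
Z=\big(e^{\frac s2\nabla^2}J^2\big)(0)=\big(e^{\frac s2\nabla^2}J,\;e^{\frac s2\nabla^2}J\big)_s .
\]
Duflo's theorem \cite{Duf} says that symmetrization composed with $J(\de)$ is an algebra isomorphism from $(S\g)^\g$ to the centre of $U\g$. Composing with the counit, we see that $G\mapsto(G(\de)J)(0)$ is multiplicative on invariant polynomials. So, in a pairing with an invariant series, $\nabla^2$ acts on $J$ as the scalar $\nabla^2J(0)=-\Theta(\g)/24$. Applying this to both arguments gives $Z=e^{-s\Theta(\g)/24}(J,J)_s$.
\end{proof}

\section{The partition function on lens spaces}\label{sec:final}
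We now pass from the Hopf gauge to the glued one. This requires the anomaly $\calA$ to all orders.

\begin{thm}\label{thm:adapted}
The partition function of every $(m,q)$-adapted regular propagator on $L$ is given by \eqref{eq:main}.
\end{thm}
\begin{proof}
Keep the group $\Z_p$ fixed and let $m,q$ be real. Join two $(m,q)$-adapted propagators as in Lemma \ref{lem:homotopy}, with $\zeta$ invariant. Over $M_1$,
\[
d\iota_Y\zeta=-\iota_Y(\omega^1-\omega^0)=0 .
\]
So $\iota_Y\zeta$ is constant. It is antipodally odd, hence zero. Then $\iota_Y$ annihilates the angular form of the family, and with it the top form $\mathfrak a(\omega)$, which must vanish over $M_1$. The same holds over $M_2$. By Proposition \ref{prop:stokes}, all $(m,q)$-adapted propagators have the same partition function $Z_L(m,q)$.

Next let $m$ vary in \eqref{eq:reg}, and include $dm$ in the differential. This gives a family with angular form
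\[
\omega|_{m=0}+d(m\,h\,U_+')\,d\phi' .
\]
It is constant over $M_2$. Over $M_1$, both $\omega|_{m=0}$ and $d(m\,h\,U_+')$ are annihilated by contraction with $\de_{\phi'}$. Hence the second summand occurs exactly once in $\mathfrak a(\omega)$, and it has to supply $dm$. So $\mathfrak a(\omega)$ is $dm$ times a $3$-form whose lift to $S^3$ does not depend on $m$, $q$ or $\Z_p$. The same applies to $q$. Thus
\[
Z_L(m,q)=Z_L(1,1)\exp\frac{(m-1)\calA_1+(q-1)\calA_2}p
\]
for two series $\calA_1,\calA_2$ in $\hbar$ that do not depend on $L$. Proposition \ref{prop:sum} gives $Z_L(1,1)$. In particular $Z_L(m,q)$ does not depend on $x_0$.

We determine the two series on $S^3$. Exchanging the complex coordinates preserves the orientation and exchanges $m$ and $q$, so $\calA_1=\calA_2$. The reflection $\phi'\mapsto-\phi'$ reverses the orientation, and minus the pullback of $\eta^H$ under it is $(-1,-1)$-adapted. This operation multiplies the weight of a graph with $2j$ vertices and $3j$ edges by $(-1)^j$, so it replaces $\hbar$ by $-\hbar$. By Proposition \ref{prop:sum},
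\[
e^{4\calA_1}=\frac{Z_{S^3}(1,1)}{Z_{S^3}(-1,-1)}=e^{\hbar\Theta(\g)/12}.
\]
So $\calA_1=\calA_2=\hbar\Theta(\g)/48$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) was proved in Section \ref{sec:gluing}. Part (2) follows from Lemma \ref{lem:regular} and Theorem \ref{thm:adapted}.

For part (3), join $\eta^\ep$ to $\eta^H$. By Propositions \ref{prop:stokes} and \ref{prop:sum}, the claim holds for each $\ep>0$. Give $\hbar$ degree $2$ and $\sfc,\sfc^+$ degree $1$, so that the degree of a graph is its number of vertices. In ghost number zero and up to any fixed degree, the states lie in a finite-dimensional space. The operators $[\hbar\Delta,R]$ raise the degree, so they generate a unipotent group acting on this space. Orbits of unipotent groups are closed, and the claim passes to the limit.
\end{proof}

\section{Comparing to existing results}
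\subsection{The Theta invariant}
Rademacher's formula reads $(q+m)/p=12s(q,p)+\Phi(\varphi)$, with $\Phi(\varphi)\in\Z$. The two-loop term of \eqref{eq:main} is therefore
\[
\frac{\Theta(\g)}{12}\Big(6\lambda(L)+\frac{\Phi(\varphi)}4\Big),
\]
where $\lambda(L)=\frac12s(q,p)$ is the Casson-Walker invariant in the normalization of \cite{CMW}. For every splitting, this has the form $6\lambda+p_1/4$ of the Kuperberg-Thurston-Lescop invariant \cite{KT,Les}.

The weight $w_2$ does not have this form. Even for a Manin triple it is smaller by $e(\g)\Phi(\varphi)/24$. The difference comes from graphs with edges ending at $x_0$, of the kind that appear in \cite{BC}. Such graphs vanish for a $\g$-invariant propagator that satisfies the side conditions \eqref{eq:side}, and then the constant term of the state is itself an invariant \cite{CM}. In the split theory a vertex can join $\eta$ to $\bar\eta$, and this argument fails.

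\subsection{Higher loops}
If $\g$ is semisimple with Weyl vector $\varrho$, then $(G(\de)J)(0)=G(\varrho)$ for invariant $G$. Formula \eqref{eq:main} becomes
\[
Z=e^{-\hbar\langle\varrho,\varrho\rangle(q+m)/2p}\prod_{\alpha>0}\frac{\sinh(\hbar\langle\alpha,\varrho\rangle/2p)}{\hbar\langle\alpha,\varrho\rangle/2p}.
\]
This series is known from other constructions. Up to normalization and framing, it is the contribution of the trivial connection to the Witten-Reshetikhin-Turaev invariant \cite{Jef,Mar}, and it is the value of the LMO invariant found by Bar-Natan and Lawrence \cite{BL}. Here it is derived from the Feynman integrals of the glued theory. The idea that a circle action reduces the path integral to a Gaussian average of a one-loop determinant is due to Beasley and Witten \cite{BW} and to Blau and Thompson \cite{BT}. Section \ref{sec:hopf} carries it out for configuration space integrals.

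\section{Conclusions and Outlook}
The gluing torus carries no polarization defect in the partition function, at any loop order. The splitting changes the state only by a canonical transformation, and the gluing map enters the partition function only through $p$ and $q+m$.

Our results have two limitations. First, we regularize the glued diagrams, and we do not construct all-loop states on the separate solid tori. Second, we identify the limit with the rules $\delta^2=\delta\cdot\eta_{S^1}=0$ only for the two-loop vacuum graphs. At higher orders products such as $\delta\cdot\eta_{S^1}^2$ can occur, and smoothing gives $\delta/12$ for this product. Approximations of the axial gauge by metric gauges are studied in \cite{Wer}.

Corollary \ref{cor:general} applies to every rational homology sphere, so any regularization of a glued propagator by regular ones has a partition function independent of the splitting. It would be interesting to find explicit regularizations for Heegaard splittings of higher genus, and to treat nontrivial flat connections in the same way.

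\end{document}
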